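\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\hyper}[1]{{\mathcal K}(#1)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\lb}{\mathord{\boldsymbol\langle}}
\newcommand{\rb}{\mathord{\boldsymbol\rangle}}
\renewcommand{\epsilon}{\varepsilon}

\title[Symmetric Cross Sections and Expansive Flows]{Continuous Symmetric Fields of Cross Sections and Expansive Flows in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

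\begin{document}

\begin{abstract}
We prove that every flow on a Peano continuum, with or without singular points, has a nested family of cross sections $H_r(x)$ which is continuous in $(r,x)$, monotonous and exactly symmetric, and whose members are Peano continua. On a compact metric space such a family exists if and only if the set of non-singular points is locally connected. We also give a regular flow on a continuum that has no continuous field of cross sections at all. Then we study expansive flows on Peano continua other than the point and the circle. Every non-empty open subset of such a space has dimension at least two, and at least three if it is locally simply connected at some point. Both bounds are attained. For the first one we construct an expansive homeomorphism of the Menger curve, which answers the question whether a Peano curve can admit an expansive homeomorphism.
\end{abstract}

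\maketitle

\section{Introduction}

Many arguments about a homeomorphism of a metric space are arguments about small balls. On a Peano continuum (a compact, connected and locally connected metric space) the balls can be made very well behaved. By a theorem of Bing and Moise \cite{Bing,Moise} there is a convex metric, and its closed balls $B_r(x)$ are Peano continua that move continuously with $r$ and $x$. For a flow $\phi$ the role of the ball is played by a local cross section $H_r(x)$ through $x$, and one would like to have, all at once:
\begin{enumerate}
\item (continuity) $H_r(x)$ depends continuously on $(r,x)$, and $H_0(x)=\{x\}$,
\item (symmetry) $y\in H_r(x)$ if and only if $x\in H_r(y)$,
\item (monotonicity) $H_r(x)\cap H_r(\phi_t(x))=\emptyset$ for small $t\neq0$,
\item (connection) $H_r(x)$ is a Peano continuum that grows with $r$.
\end{enumerate}

Local cross sections in metric spaces go back to Whitney \cite{W}, and finite families of them are the basic tool of \cite{BW,KS}. Fields of cross sections were introduced by Artigue \cite{Ar} for regular flows, that is, flows without singular points. On a compact metric space he obtained a symmetric and monotonous field which is only semicontinuous \cite[Theorem 2.51]{Ar}. On a Peano continuum he obtained continuous and monotonous fields of connected sections which are only locally symmetric \cite[Theorem 2.53]{Ar}: the equivalence (2) is guaranteed when $\dist(x,y)$ is below a constant that depends on $r$. These two theorems are the ones in use in later work, see \cite{ACT,AR}.

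In Section \ref{secFields} we decide when the four properties can be had together. Theorem \ref{thmMain} says that this happens if and only if the set of non-singular points is locally connected. It gives exact symmetry in place of local symmetry, it gives locally connected sections, and it allows an arbitrary set of singular points. One may still hope that every regular flow on a compact metric space has at least one continuous field of cross sections. Theorem \ref{thmNoField} shows that this is false, even if symmetry and monotonicity are not required.

The conflict between continuity and symmetry takes place at the border of the sections, where they have to be cut off. We cut them off separately in each of a family of flow boxes whose tops and bottoms are pairwise disjoint. Near these tops and bottoms the sections can be made flat, and there the cut-off acts in the same way on $x$ and on $y$.

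In Section \ref{secExp} we turn to expansivity. A homeomorphism $f$ is \emph{expansive} if for some $c>0$ any two different points satisfy $\dist(f^n(x),f^n(y))\geq c$ for some $n\in\Z$. Following \cite{BW}, a flow is \emph{expansive} if each $\epsilon>0$ has a $\delta>0$ with this property: if an increasing homeomorphism $h$ of $\R$ fixes $0$ and $\dist(\phi_t(x),\phi_{h(t)}(y))<\delta$ for every $t$, then $y\in\phi_{(-\epsilon,\epsilon)}(x)$. By \cite[Theorem 3.11]{Ar}, a Peano continuum with an expansive flow has no open subset homeomorphic with $\R^2$. In Theorem \ref{thmDim} we replace $\R^2$ by any two-dimensional space that is locally simply connected at some point.

It is natural to ask if every two-dimensional Peano continuum can be excluded. The corresponding question for homeomorphisms is whether a \emph{Peano curve} (a one-dimensional Peano continuum) can admit an expansive homeomorphism. Obstructions were found by Kato \cite{Kato}, by Kawamura, Tuncali and Tymchatyn \cite{KTT} and by Rodriguez Hertz \cite{RH}. The question is recorded as open in \cite{RH}, where it is noted that not even a continuum-wise expansive example is known, and we know of no later solution. In Theorem \ref{thmMenger} we construct a mixing expansive homeomorphism of the Menger curve. Its suspension shows that the hypothesis of local simple connectedness cannot be dropped from Theorem \ref{thmDim}.

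\section{Fields of cross sections}
\label{secFields}

After fixing the terminology in Section \ref{secDefs}, we construct in Section \ref{secTaper} a symmetric family of balls that can be cut off. Section \ref{secBlocks} provides the flow boxes and a 1-form adapted to them. These are combined in Section \ref{secMain}, and Section \ref{secNoField} contains the counterexample. The results to be proved are Theorems \ref{thmMain} and \ref{thmNoField}.

\subsection{Fields and flow boxes}
\label{secDefs}

Throughout, $\phi\colon\R\times X\to X$ is a continuous flow on a compact metric space $(X,\dist)$. Its set of fixed points is $\Sing$, and $X^*=X\setminus\Sing$. We write $B_r(x)$ for closed balls, and $\hyper X$ for the space of non-empty compact subsets of $X$ with the Hausdorff metric.

\begin{df}
\label{dfField}
A \emph{field} is a map $H\colon X\to\hyper X$ with $x\in H(x)$ whose graph $\{(x,y):y\in H(x)\}$ is closed. It is \emph{symmetric} if $y\in H(x)$ implies $x\in H(y)$. It is a \emph{field of cross sections} if $H(p)=\{p\}$ for $p\in\Sing$, and for each compact $K\subset X^*$ there are $\tau,\gamma>0$ such that for all $x\in K$ the map
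\[
\phi\colon[-\tau,\tau]\times H(x)\to X
\]
is injective and its image contains $B_\gamma(x)$. It is \emph{monotonous} if for each such $K$ there is $\tau>0$ with $H(x)\cap H(\phi_t(x))=\emptyset$ for $x\in K$ and $0<|t|\leq\tau$.
\end{df}

For a regular flow we can take $K=X$, and these are the notions of \cite{Ar}.

A \emph{flow box} with \emph{base} $S\subset X$ and \emph{height} $\ell>0$ is an open set $V$ such that $\phi\colon(-\ell,\ell)\times S\to V$ is a homeomorphism. Every point of $X^*$ is in the base of arbitrarily small flow boxes \cite{W}. The base is locally compact, and it is locally connected if $X^*$ is.

Single points count as Peano continua. We use three classical facts \cite{Bing,Moise,Nadler,Why}.
\begin{itemize}
\item In a locally compact and locally connected metric space, each point has arbitrarily small neighborhoods that are Peano continua.
\item (Sierpi\'nski) A continuum is a Peano continuum if and only if for every $\epsilon>0$ it is a finite union of connected sets of diameter less than $\epsilon$.
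\item (Bing, Moise) A Peano continuum has a compatible convex metric, that is, one in which any two points are joined by a geodesic segment.
\end{itemize}

\subsection{Tapered balls}
\label{secTaper}

\begin{lem}
\label{lemTaper}
Let $P$ be a Peano continuum and let $O\subset P$ be open. There is a continuous map $E\colon[0,1]\times P\to\hyper P$ such that:
\begin{enumerate}
\item $E_\rho(a)$ is a Peano continuum that contains $a$ and increases with $\rho$,
\item $b\in E_\rho(a)$ if and only if $a\in E_\rho(b)$,
\item $E_\rho(a)=\{a\}$ if $\rho=0$ or $a\notin O$,
\item if $\rho_0>0$ and $a_0\in O$, then $b\in E_\rho(a)$ for all $(\rho,a,b)$ near $(\rho_0,a_0,a_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a convex metric $d$ on $P$. Let $g(a)=\frac12d(a,P\setminus O)$, or $g=1$ if $O=P$. Define
\[
e_{\rho,a}(b)=d(a,b)-\rho\,(g(a)+g(b)),\qquad E_\rho(a)=\{b\in P:e_{\rho,a}(b)\leq0\}.
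\]
These sets are compact, contain $a$, increase with $\rho$ and satisfy items 2 and 4. Item 3 holds because $g(b)\leq\frac12d(a,b)$ when $a\notin O$.

Since $g$ is $\frac12$-Lipschitz, moving $b$ a distance $s$ along a geodesic towards $a$ lowers $e_{\rho,a}(b)$ by at least $s/2$. Hence $E_\rho(a)$ is connected, and each of its points other than $a$ is a limit of points with $e_{\rho,a}<0$. Such points stay in $E_{\rho'}(a')$ for $(\rho',a')$ near $(\rho,a)$, and $a'\in E_{\rho'}(a')$. So $E$ is lower semicontinuous. As its graph is closed, it is continuous.

Fix $\rho$, $a$ and $\epsilon>0$, and let $E'=\{b:e_{\rho,a}(b)\leq-\epsilon/2\}$. Cover $E'$ by finitely many $d$-balls of radius $\epsilon/3$ centered in $E'$. They are connected, and they lie in $E_\rho(a)$ because $e_{\rho,a}$ is $\frac32$-Lipschitz. Every point of $E_\rho(a)$ is joined to $E'\cup\{a\}$ by a geodesic of length at most $\epsilon$ inside $E_\rho(a)$. Thus $E_\rho(a)$ is a finite union of connected sets of diameter less than $3\epsilon$, and it is a Peano continuum.
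\end{proof}

\subsection{Blocks and an adapted 1-form}
\label{secBlocks}

Here and in Proposition \ref{propBlock} we assume that $X^*$ is locally connected.

\begin{df}
A \emph{block} in a flow box of base $S$ and height $\ell$ is a set $Q=\phi_{[-u,u]}(P)$, where $0<u<\ell$ and $P\subset S$ is a Peano continuum. Its \emph{core} is the open set $\phi_{(-u,u)}(O)$, where $O$ is the interior of $P$ in $S$. Its \emph{lids} are $\phi_{-u}(P)$ and $\phi_u(P)$.
\end{df}

The next lemma adapts the construction of disjoint sections in \cite{BW}.

\begin{lem}
\label{lemBlocks}
There is a countable family of blocks $Q_i$, in flow boxes $V_i$, whose cores cover $X^*$ and whose lids are pairwise disjoint. The family $\{V_i\}$ can be taken locally finite in $X^*$, with $\overline{V_i}\subset X^*$.
\end{lem}

\begin{proof}
The space $X^*$ is locally compact and $\sigma$-compact. So there is a locally finite sequence of flow boxes $V^n$ with closures in $X^*$, bases $S^n$ and heights $\ell_n$, together with compact sets $K^n\subset S^n$, such that the sets $\phi_{[-\ell_n/2,\ell_n/2]}(K^n)$ cover $X^*$. We choose finitely many blocks in each $V^n$, by induction on $n$.

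Let $\Lambda$ be the union of the lids chosen before step $n$. It is compact, and an orbit visits it only finitely many times in a bounded interval of time. Thus each $a\in K^n$ has a neighborhood $P_a$ in $S^n$, which is a Peano continuum, and a non-degenerate interval $I_a\subset(\ell_n/2,\ell_n)$, such that $\phi_{\pm t}(P_a)\cap\Lambda=\emptyset$ for all $t\in I_a$. Cover $K^n$ by the interiors of finitely many $P_a$, and choose pairwise different numbers $u_a\in I_a$. The lids of the blocks $\phi_{[-u_a,u_a]}(P_a)$ miss $\Lambda$ and lie at different levels of $V^n$. Their cores cover $\phi_{[-\ell_n/2,\ell_n/2]}(K^n)$.
\end{proof}

Fix such a family. Let $\Lambda_i$ be the union of the two lids of $Q_i$, and let $t_i\colon V_i\to\R$ be the time coordinate of $V_i$. We use the language of topological 1-forms from \cite{Ar}: for a function $\omega_x(y)$ of two points, $\dot\omega_x(y)$ is the derivative of $t\mapsto\omega_x(\phi_t(y))$ at $t=0$.

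\begin{lem}
\label{lemForm}
There is a continuous function $\omega\colon X^*\times X^*\to\R$ such that:
\begin{enumerate}
\item $\omega_x(y)=-\omega_y(x)$,
\item $\dot\omega$ exists, is continuous, and $\dot\omega_x(x)>0$,
\item each $\Lambda_i$ has a neighborhood $U_i\subset V_i$ such that $\omega_x(y)=0$ whenever $x\in U_i$, $y\in V_i$ and $t_i(y)=t_i(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $W_i=V_i\setminus\bigcup_{j\neq i}\Lambda_j$ are open, and they cover $X^*$ because the $\Lambda_j$ are disjoint. Take a partition of unity $\lambda_i$ on $X^*$ with compact supports in $W_i$. For small $\epsilon_i>0$ the function
\[
\mu_i(x)=\int_0^{\epsilon_i}\lambda_i(\phi_s(x))\,ds
\]
has compact support in $W_i$. It is positive where $\lambda_i$ is, and its derivative along the flow, $\dot\mu_i=\lambda_i\circ\phi_{\epsilon_i}-\lambda_i$, is continuous. Define
\[
\omega_x(y)=\sum_i\mu_i(x)\mu_i(y)\,(t_i(y)-t_i(x)),
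\]
where the $i$-th term is zero outside $V_i\times V_i$. The sum is locally finite and anti-symmetric. Moreover
\[
\dot\omega_x(y)=\sum_i\mu_i(x)\bigl[\mu_i(y)+\dot\mu_i(y)(t_i(y)-t_i(x))\bigr],
\]
so $\dot\omega$ is continuous and $\dot\omega_x(x)=\sum_i\mu_i(x)^2>0$. Finally, all the $\mu_j$ with $j\neq i$ vanish on a common neighborhood of $\Lambda_i$, which gives item 3.
\end{proof}

\subsection{Continuous symmetric fields}
\label{secMain}

We first work in one block.

\begin{prop}
\label{propBlock}
Let $\cN$ be a neighborhood of the diagonal in $X^*\times X^*$. For each $i$ there is a continuous map $H^i\colon[0,1]\times X\to\hyper X$ such that:
\begin{enumerate}
\item $H^i_r$ is a symmetric field, and $H^i_r(x)$ is a Peano continuum that increases with $r$,
\item $H^i_r(x)=\{x\}$ if $r=0$ or if $x$ is not in the core of $Q_i$,
\item if $x\in X^*$ and $y\in H^i_r(x)$, then $(x,y)\in\cN$ and $\omega_x(y)=0$,
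\item if $x_0$ is in the core of $Q_i$ and $r,\tau>0$, then $z\in\phi_{[-\tau,\tau]}(H^i_r(x))$ for all $x$ and $z$ near $x_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q_i=\phi_{[-u,u]}(P)$ have core $\phi_{(-u,u)}(O)$, let $\ell$ be the height of $V_i$, and write $(s,a)$ for the point $\phi_s(a)\in V_i$. Choose $0<\eta<\min\{u/2,\ell-u\}$ such that
\begin{itemize}
\item $(s,a)\in U_i$ if $a\in P$ and $u-2\eta\leq|s|\leq u$,
\item $\dot\omega_x(\phi_t(x))>0$ if $x\in Q_i$ and $|t|\leq\eta$.
\end{itemize}
For $x=(s,a)\in Q_i$ and $b\in P$ consider the function $t\mapsto\omega_x(t,b)$ on $[s-\eta,s+\eta]$. If $b=a$, it has positive derivative, it is negative at the left end and it is positive at the right end. By compactness there is $\delta>0$ such that the same holds whenever $\dist(a,b)\leq\delta$. In that case let $\theta(s,a,b)$ be its only zero. The function $\theta$ is continuous and $\theta(s,a,a)=s$.

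Let $\kappa\colon[-u,u]\to[0,1]$ be continuous, equal to $1$ on $[-u+\eta,u-\eta]$, and zero exactly at $\pm u$. We claim that $t=\theta(s,a,b)$ satisfies
\begin{equation}
\label{ecuTheta}
|t|\leq u,\qquad\kappa(t)=\kappa(s),\qquad\theta(t,b,a)=s.
\end{equation}
If $|s|\geq u-2\eta$, then $t=s$ by item 3 of Lemma \ref{lemForm}. Otherwise both $|s|$ and $|t|$ are at most $u-\eta$. This gives the first two assertions. The third one follows from the anti-symmetry of $\omega$ and the uniqueness of the zero.

Take $E$ from Lemma \ref{lemTaper} and $c\in(0,1]$ with $E_c(a)\subset B_\delta(a)$ for all $a\in P$. For $x=(s,a)\in Q_i$ define
\[
H^i_r(x)=\{(\theta(s,a,b),b):b\in E_{cr\kappa(s)}(a)\},
\]
and let $H^i_r(x)=\{x\}$ for $x\notin Q_i$. Item 2 is clear. The map $H^i$ is continuous on $[0,1]\times Q_i$, and by item 2 it is continuous on $[0,1]\times X$. For $x\in Q_i$ the set $H^i_r(x)$ is homeomorphic with $E_{cr\kappa(s)}(a)$ and increases with $r$. Symmetry follows from (\ref{ecuTheta}) and the symmetry of $E$. This proves item 1. As $c\to0$ the sets $H^i_1(x)$ tend to $\{x\}$ uniformly on the compact set $Q_i$, so item 3 holds if $c$ is small. If $x=(s,a)$ and $z=(t,b)$ are close enough to a point of the core, then $b\in E_{cr\kappa(s)}(a)$ by Lemma \ref{lemTaper}, and $|\theta(s,a,b)-t|\leq\tau$ by continuity. This is item 4.
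\end{proof}

\begin{thm}
\label{thmMain}
Let $\phi$ be any flow on a compact metric space $X$. The following are equivalent:
\begin{enumerate}
\item $X\setminus\Sing$ is locally connected,
\item there is a continuous map $H\colon[0,1]\times X\to\hyper X$ such that $H_0(x)=\{x\}$ for all $x$, and $H_r$ is a field of cross sections for all $r>0$,
\item there is a map $H$ as in item 2 such that, in addition,
\begin{enumerate}
\item every $H_r$ is symmetric and monotonous,
\item every $H_r(x)$ is a Peano continuum,
\item $H_r(x)\subset H_{r'}(x)$ whenever $r\leq r'$.
\end{enumerate}
\end{enumerate}
In particular, item 3 holds for every flow on a Peano continuum.
\end{thm}

\begin{proof}
($1\to3$). Apply Proposition \ref{propBlock} with
\[
\cN=\{(x,y)\in X^*\times X^*:\dot\omega_x(y)>0,\ \dist(x,y)<\dist(x,\Sing)\},
\]
where $\dist(x,\emptyset)=\infty$, and define
\[
H_r(x)=\{x\}\cup\bigcup_iH^i_r(x).
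\]
Near a point of $X^*$ only finitely many terms differ from $\{x\}$, so $H$ is continuous on $[0,1]\times X^*$. It is continuous at singular points by the second condition in $\cN$. Each $H_r(x)$ is a finite union of Peano continua through $x$, hence a Peano continuum. Symmetry, (c) and $H_0(x)=\{x\}$ are inherited from the maps $H^i$.

Let $K\subset X^*$ be compact and $r>0$. The set $G=\{(x,y):x\in K,\ y\in H_r(x)\}$ is compact. If $(x,y)\in G$, then $(x,y)\in\cN$ and, by symmetry, $(y,x)\in\cN$. So there is $\tau>0$ with
\[
\dot\omega_x(\phi_t(y))>0\quad\text{and}\quad\dot\omega_y(\phi_t(x))>0\qquad\text{for }(x,y)\in G,\ |t|\leq2\tau.
\]
Since $\omega_x(y)=\omega_y(x)=0$ on $G$, for $0<|t|\leq2\tau$ we get $\omega_x(\phi_t(y))\neq0$ and $\omega_{\phi_t(x)}(y)\neq0$. Hence $\phi_t(y)\notin H_r(x)$ and $y\notin H_r(\phi_t(x))$. The first relation shows that $\phi$ is injective on $[-\tau,\tau]\times H_r(x)$, and the second one that $H_r$ is monotonous. The cores cover $K$, so item 4 of Proposition \ref{propBlock} and compactness give $\gamma>0$ with $B_\gamma(x)\subset\phi_{[-\tau,\tau]}(H_r(x))$ for all $x\in K$.

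($3\to2$). There is nothing to prove.

($2\to1$). For $x\in X^*$ and $r>0$ consider the compact set $C_r=\bigcup_{s\leq r}H_s(x)$. If $D\ni x$ is open and closed in $C_r$, then $\{s:H_s(x)\subset D\}$ is open and closed in $[0,r]$ and contains $0$. So $D=C_r$, and $C_r$ is connected. For some $\tau>0$ the flow maps $[-\tau,\tau]\times H_r(x)$ homeomorphically onto a neighborhood of $x$. Hence the connected set $\phi_{[-r,r]}(C_r)$ is a neighborhood of $x$, and its diameter tends to $0$ with $r$. As every point of $X^*$ has arbitrarily small connected neighborhoods, $X^*$ is locally connected.
\end{proof}

\begin{rmk}
By adding a fixed point at infinity, the theorem applies to every flow on a locally compact, locally connected and separable metric space.
\end{rmk}

\subsection{A flow without continuous fields}
\label{secNoField}

A single continuous field can exist without local connectedness. The fibers of the suspension of a Cantor set homeomorphism are an example. We do not characterize the flows that have one, but we show that not all of them do.

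\begin{thm}
\label{thmNoField}
There is a regular flow on a two-dimensional continuum in $\R^3$ that admits no continuous field of cross sections.
\end{thm}

\begin{proof}
Let $\psi$ be the flow of the vector field $(v,1-v^2)$ on the annulus $M=(\R/\Z)\times[-1,1]$, where $v$ is the second coordinate. The boundary circles are orbits of period $1$ that run in opposite directions. The orbit of an interior point $q$ accumulates on both. We add a second copy of this orbit:
\[
\xi(t)=\bigl(\psi_t(q),(1+t^2)^{-1}\bigr),\qquad X=(M\times\{0\})\cup\xi(\R)\subset M\times[0,1].
\]
Identify $M$ with $M\times\{0\}$ and extend $\psi$ by $\phi_s(\xi(t))=\xi(t+s)$. This is a regular flow on a two-dimensional continuum, and $\xi$ is a homeomorphism onto an open subset of $X$.

Suppose that $H$ is a continuous field of cross sections, and take $\tau$ from Definition \ref{dfField} for $K=X$. Note that $\tau<1$. For $x\in M$ let
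\[
Z(x)=\{t\in\R:\xi(t)\in H(x)\}.
\]
Different elements of $Z(x)$ are more than $2\tau$ apart. By compactness there is $\delta>0$ such that $\phi_{\pm\tau}(H(x))\cap H(x')=\emptyset$ if $\dist(x,x')\leq\delta$. Let $D\subset M$ be open and connected, of diameter at most $\delta$, and take $x\in D$ and $t\in Z(x)$. For $x'\in D$, the section $H(x')$ meets the compact set $\xi([t-\tau,t+\tau])$ if and only if it meets the open set $\xi((t-\tau,t+\tau))$. By the continuity of $H$ this happens on an open and closed subset of $D$, hence on all of $D$. The intersection is a single point, which depends continuously on $x'$. Therefore $\{(x,t):t\in Z(x)\}\to M$ is a covering. Different lifts of a path cannot cross, so lifting a path gives an increasing bijection between the fibers over its ends.

Let $x$ be a boundary point of $M$, and let $T_x\colon Z(x)\to Z(x)$ be the bijection given by the loop $s\mapsto\phi_s(x)$, $s\in[0,1]$. The point $x$ is a limit of points of $\xi(\R)$. Projecting them to $H(x)$ along the flow, we get $t_n\in Z(x)$ with $\xi(t_n)\to x$. Let $t_n(s)$ be the lift of the loop that starts at $t_n$. Suppose that for infinitely many $n$ there is $s_n$ with $t_n(s_n)=t_n+s_n-\tau$. Then $\phi_{s_n-\tau}(\xi(t_n))\in H(\phi_{s_n}(x))$. In the limit we find a point $y$ with $\phi_{-\tau}(y)\in H(y)$, which is impossible. Hence, for large $n$,
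\[
T_x(t_n)>t_n+1-\tau>t_n.
\]
The set $Z(x)$ is order isomorphic with an interval of $\Z$, so an increasing bijection that moves one point up moves every point up.

Now take $x$ and $x'$ in different boundary circles. The loop of $x'$ is freely homotopic to the inverse of the loop of $x$. So $T_{x'}$ is conjugate to $T_x^{-1}$ by an increasing bijection, and it moves every point down. This is a contradiction.
\end{proof}

\section{Expansive flows}
\label{secExp}

In Section \ref{secDim} we bound from below the local dimension of a Peano continuum with an expansive flow. The remaining subsections show that the bounds are the best possible. Section \ref{secSymb} defines an expansive homeomorphism of a space $Y$, and Sections \ref{secLC}, \ref{secDimOne} and \ref{secMenger} prove that $Y$ is the Menger curve.

\subsection{Dimension bounds}
\label{secDim}

Let $\phi$ be an expansive flow on a Peano continuum $X$ that is neither a point nor a circle. It is regular by \cite[Lemma 1]{BW}. We say that $y$ \emph{$\eta$-follows $x$ in the future} if $\dist(\phi_t(x),\phi_{h(t)}(y))\leq\eta$ for some homeomorphism $h$ of $[0,\infty)$ and all $t\geq0$. Following \emph{in the past} is defined with the inverse flow. These relations are symmetric, and the constants add when they are composed.

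We use \cite[Proposition 3.10]{Ar}, see also \cite{ACT}: for all $\eta>0$ and $x\in X$ there is a non-degenerate continuum through $x$, contained in a local cross section, whose points $\eta$-follow $x$ in the future. The same holds for the past. The next lemma is the analogue for flows of results in \cite{Kato,RH}.

\begin{lem}
\label{lemCurve}
If $S$ is the base of a flow box, then every non-empty open subset of $S$ contains a simple closed curve.
\end{lem}

\begin{proof}
Let $\ell$ be the height of the flow box, let $\delta$ be given by expansivity for $\epsilon=\ell$, and put $\eta=\delta/3$. For $a\in S$ take the two continua above for $\eta/2$, pass to small non-degenerate subcontinua through $a$, and project these to $S$ along the flow. The projection uses small times. So it is injective on each subcontinuum, and each point $\eta/2$-follows its projection. We obtain arbitrarily small non-degenerate continua $C^+(a),C^-(a)\subset S$ through $a$, whose points $\eta$-follow $a$ in the future and in the past respectively.

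If the lemma fails, some $a\in S$ has a neighborhood $D$ in $S$ which is a dendrite. Subcontinua of a dendrite are arcwise connected, so there is an arc $J\subset C^-(a)$ in the interior of $D$. For each $b\in J$ take $C^+(b)\subset D$ and an arc $J_b\subset C^+(b)$ that starts at $b$. A point $b'\in J\cap J_b$ $2\eta$-follows $b$ both in the future and in the past. Hence $b'\in\phi_{(-\ell,\ell)}(b)$, and $b'=b$. Thus every point of $J$ other than its ends is a branch point of $D$. But a dendrite has only countably many branch points \cite[Chapter X]{Nadler}.
\end{proof}

A space is \emph{locally simply connected at $x$} if each neighborhood $N$ of $x$ contains a neighborhood of $x$ whose loops are all contractible in $N$.

\begin{thm}
\label{thmDim}
Let $X$ be a Peano continuum, other than a point or a circle, that admits an expansive flow, and let $U\subset X$ be open and non-empty. Then $\dim U\geq2$. If $U$ is locally simply connected at some point, for instance if it is a polyhedron or an absolute neighborhood retract, then $\dim U\geq3$.
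\end{thm}

\begin{proof}
Each $x\in U$ has a neighborhood $Q\subset U$ which is a block over a Peano continuum $P$, with $x$ in the interior of $P$ in the base. As $Q$ is homeomorphic with $P\times[0,1]$, we have $\dim Q=\dim P+1$ by \cite{Hur}. By Lemma \ref{lemCurve}, every neighborhood of $x$ contains a simple closed curve $\Gamma\subset P$. In particular $\dim U\geq2$.

If $\dim U=2$, then $\dim P=1$. So every map from a closed subset of $P$ to a circle extends to $P$ \cite[Theorem VI 4]{HW}. Thus $\Gamma$ is a retract of $P$, and of $Q$, and it is not contractible in $Q$. Hence $U$ is not locally simply connected at $x$.
\end{proof}

\subsection{A symbolic construction}
\label{secSymb}

We glue a full shift by two carrying rules, similar to $0.0999\ldots=0.1000\ldots$, one for the future and one for the past. The quotient resembles a product of two curves. Then we forbid a list of words. The list is long enough to bring the dimension down to one, but after any given past it creates at most one obstacle at the next position, and this preserves local connectedness.

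The alphabet is the group $A=\Z/8\Z$. We name six of its letters:
\[
a_0=0,\quad a_1=4,\qquad b_0=2,\quad b_1=6,\qquad\lb\,=1,\quad\rb=3.
\]
The letters $5$ and $7$ are \emph{neutral}. Juxtaposition is concatenation, exponents denote repetition, and a sum in parentheses is a single letter. On $A^\Z$ consider two partially defined involutions, called \emph{moves}:
\[
R\colon\ u\,d\,\rb\,b_0^\infty\longleftrightarrow u\,(d+1)\,\rb\,b_1^\infty,
\qquad
L\colon\ a_0^\infty\,\lb\,d\,v\longleftrightarrow a_1^\infty\,\lb\,(d+1)\,v.
\]
Here $u$ is any left-infinite word, $v$ is any right-infinite word, and $d$ and $d+1$ occupy the same position. This position is the \emph{right gate} (for $R$) or the \emph{left gate} (for $L$) of the sequence. A sequence has at most one gate of each kind. Let $\sim$ be the equivalence relation generated by the moves, by identifying the constant sequences $a_0^\Z$ and $a_1^\Z$, and by identifying $b_0^\Z$ and $b_1^\Z$.

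A sequence with a left gate $p$ and a right gate $n$ has the form $x=a_i^\infty\lb\,w\,\rb b_j^\infty$, where $w$ occupies $[p,n]$.
\begin{itemize}
\item If $w$ is not empty, the moves keep both gates and commute. The class of $x$ is $\{x,Lx,Rx,LRx\}$, and we call it a \emph{square}.
\item If $w$ is empty, then $p=n+1$, $Rx$ does not contain $\lb$ and $Lx$ does not contain $\rb$. The class is $\{x,Lx,Rx\}$, and we call it a \emph{triple} with \emph{center} $x$.
\end{itemize}
All other classes have at most two members.

A position $j$ is \emph{positive} for a pair $(x,y)$ if $\{x_j,y_j\}=\{b_0,b_1\}$, and \emph{negative} if $\{x_j,y_j\}=\{a_0,a_1\}$. At a gate, equivalent sequences differ by $0$, $\pm1$ or $\pm2$, never by $4$. So the list of classes shows that if $x\sim y$, then:
\begin{enumerate}
\item[(i)] $(x_{j+1},y_{j+1})=(x_j,y_j)$ if $j$ is positive, and $(x_{j-1},y_{j-1})=(x_j,y_j)$ if $j$ is negative,
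\item[(ii)] if $x_j\neq y_j$ and $j$ is neither positive nor negative, then $j+2$ is positive or $j-2$ is negative.
\end{enumerate}

\begin{lem}
\label{lemSFT}
If on each interval of five positions the pair $(x,y)$ agrees with some equivalent pair, then $x\sim y$. In particular the relation $\sim$ is closed.
\end{lem}

\begin{proof}
Assume $x\neq y$. The pair satisfies (i) and (ii), so it has a positive or a negative position. If all positions are positive, or all are negative, then $x$ and $y$ are equivalent constant sequences. Otherwise the positive positions form an interval $[n+2,\infty)$ and the negative ones an interval $(-\infty,p-2]$, where we allow one of $n=\infty$ and $p=-\infty$.

If $n\leq p$, then $[p-2,n+2]$ has at most five positions. By (i), an equivalent pair that agrees with $(x,y)$ there is equal to $(x,y)$.

Let $p<n$. If $n$ is finite, take an equivalent pair that agrees with $(x,y)$ on $[n-2,n+2]$. Its first positive position is $n+2$, and $n-2$ is not negative. So it is $(z,Rz)$ with right gate $n$, or $(z,LRz)$ with right gate $n$ and left gate less than $n$. By (i), from position $n$ on, $x$ and $y$ read $d\,\rb b_0^\infty$ and $(d+1)\rb b_1^\infty$ in some order. The same argument applies at $p$ if $p$ is finite. By (ii), $x_j=y_j$ for $p<j<n$. Thus $y$ is $Rx$, $Lx$ or $LRx$.
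\end{proof}

Let $w_1,w_2,\dots$ be a list of non-empty finite words in which every such word appears infinitely often. For $k\geq1$ and $i,j\in\{0,1\}$ define
\[
C_k=a_0^k\,\lb\,w_k\,\rb\,b_0^k,\qquad
F_{k,i,j}=a_j\,\lb\,(a_0+j-i)\;C_k\;(b_0+i-j)\,\rb\,b_i.
\]
The words $F_{k,i,j}$ are \emph{forbidden}. A finite or infinite word is \emph{admissible} if it contains none of them. Forbidden words begin and end with non-neutral letters, so an admissible word remains admissible when it is extended by neutral letters. Let $\Sigma\subset A^\Z$ be the subshift of admissible sequences, let
\[
\pi\colon\Sigma\to Y=\Sigma/\!\sim
\]
be the quotient map, and let $f\colon Y\to Y$ be induced by the shift. By Lemma \ref{lemSFT}, $Y$ is compact and metrizable. The next argument is the standard one for relations of finite type \cite{Fried}.

\begin{prop}
\label{propExp}
The homeomorphism $f$ is expansive and topologically mixing.
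\end{prop}

\begin{proof}
The pairs in $\Sigma\times\Sigma$ that agree on $[-2,2]$ with no equivalent pair of $A^\Z$ form a compact set. On it $\dist(\pi(x),\pi(y))\geq c$ for some $c>0$. If the orbits of $\pi(x)$ and $\pi(y)$ stay closer than $c$, then $x\sim y$ by Lemma \ref{lemSFT}. So $f$ is expansive.

Let $v,v'$ be finite admissible words, let $\nu$ be a neutral letter and let $N\geq3$. An occurrence of $F_{k,i,j}$ in $v\nu^Nv'$ must begin in $v$ and end in $v'$. Its subword $a_0^k$ starts at its fourth letter, so this subword lies in $v$. This bounds $k$, and hence $N$. Thus $v\nu^Nv'$ is admissible for all large $N$. The shift on $\Sigma$ is mixing, and so is its factor $f$.
\end{proof}

\subsection{Local connectedness}
\label{secLC}

For a word $w$ placed on an interval of $\Z$, finite or not, let $Y(w)$ be the image under $\pi$ of the set of sequences of $\Sigma$ that extend $w$. It is compact, and it is non-empty if and only if $w$ is admissible. The proof of the next lemma follows Hata's criterion for self-similar sets \cite{Hata}.

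\begin{lem}
\label{lemRow}
If $u$ is an admissible left-infinite or right-infinite word, then $Y(u)$ is connected.
\end{lem}

\begin{proof}
The two cases are symmetric, so let $u$ be left-infinite. Call $Y(ud)$, $d\in A$, the \emph{children} of $Y(u)$. The children $d$ and $d+1$ meet if both $u\,d\,\rb b_0^\infty$ and $u\,(d+1)\rb b_1^\infty$ are admissible. Every forbidden word ends with $\rb b_0$ or $\rb b_1$. So an occurrence of $F_{k,i,j}$ in a sequence $u\,e\,\rb b_\sigma^\infty$ ends either at $e$ or at the first letter of $b_\sigma^\infty$. Accordingly, one of the following holds:
\begin{enumerate}
\item[(a)] $u$ ends with $a_j\lb(a_0+j-i)\,C_k\,(b_0+i-j)\rb$, and $e=b_i$,
\item[(b)] $u$ ends with $a_j\lb(a_0+j-i)\,C_k$, and $(e,\sigma)=(b_0+i-j,\,i)$.
\end{enumerate}
The last letter of $u$ allows at most one of the two cases. In either case $u$ determines $k$, as the length of the run of letters $b_0$ at the end of $C_k$. Then it determines $j$ and $i$, from the three letters that precede $C_k$. Thus case (a) removes one child, and case (b) spoils one of the eight contacts between consecutive children. A cycle remains connected when one vertex or one edge is removed. Hence the intersection graph of the non-empty children is connected.

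This holds for every admissible $u$, and each set is the union of its children. By induction on $m$, the non-empty sets $Y(uw)$ with $w$ of length $m$ have a connected intersection graph. They cover the compact set $Y(u)$, and their diameters tend to $0$ uniformly as $m\to\infty$. So $Y(u)$ is connected.
\end{proof}

\begin{prop}
\label{propPeano}
If $w$ is a finite admissible word and $q\in Y$, then $Y(w)$ and $Y(w)\setminus\{q\}$ are connected. The space $Y$ is a non-degenerate Peano continuum.
\end{prop}

\begin{proof}
The set $\pi^{-1}(q)$ is finite, so there is a right-infinite word $v$ of neutral letters with $q\notin Y(wv)$. Let $D$ be the union of $Y(wv)$ and of all the sets $Y(uw)$ that miss $q$, where $uw$ is admissible and left-infinite. Each of these sets meets $Y(wv)$ at $\pi(uwv)$, so $D$ is connected by Lemma \ref{lemRow}. In any sequence of $\Sigma$ we can replace the remote past by neutral letters in infinitely many ways, while only finitely many $Y(uw)$ contain $q$. Hence $D$ is dense in $Y(w)$. Since $D\subset Y(w)\setminus\{q\}$, the first assertion follows.

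With $w$ empty we see that $Y$ is connected. The sets $Y(w)$ with $w$ placed on $[-m,m]$ form a finite cover of $Y$ by connected sets, and they are small if $m$ is large. So $Y$ is a Peano continuum. It is non-degenerate because $\Sigma$ is infinite and the classes are finite.
\end{proof}

\subsection{The dimension of the quotient}
\label{secDimOne}

\begin{prop}
\label{propDimOne}
The space $Y$ has dimension one.
\end{prop}

\begin{proof}
A \emph{coloring} is a locally constant function $\chi$ from $\Sigma$ to a finite set. The images under $\pi$ of its level sets form a finite closed cover of $Y$, and the \emph{mesh} of $\chi$ is the largest of their diameters. A class $K$ is \emph{bad} if $\chi$ takes at least three values on $K\cap\Sigma$. If no class is bad, then no point lies in three sets of the cover. So it is enough to find colorings of arbitrarily small mesh without bad classes.

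Start by coloring each sequence with its restriction to $[-m,m]$, for $m$ large. A bad class is a square or a triple, with gates $p\leq n+1$. If $n>m$ then $R$ preserves the colors, and if $p<-m$ then $L$ does; in both cases the class is not bad. Hence there are finitely many bad classes. We remove them by finitely many modifications. Each one changes $\chi$ in an arbitrarily small neighborhood of one class, using only colors that appear on that class. So it increases the mesh by as little as we wish.

\emph{Step 1: bad squares contained in $\Sigma$.} Let $K_0\subset\Sigma$ be a bad square with gates $p\leq n$. Denote its members by $x^{st}=L^sR^tx^{00}$, for $s,t\in\{0,1\}$, where $x^{00}=a_0^\infty\lb\,w\,\rb b_0^\infty$. Let $N_h^{st}$ be the set of sequences of $A^\Z$ that agree with $x^{st}$ on $[p-1-h,\,n+1+h]$, and let $N_h=\bigcup_{s,t}N_h^{st}$. Choose integers $2\leq g\leq h\leq k$, in this order, such that:
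\begin{itemize}
\item $\chi$ is constant on each $N_g^{st}\cap\Sigma$,
\item every class that meets $N_h$ is contained in $N_g$ (recall that $\sim$ is closed),
\item $w_k=w$.
\end{itemize}
For $x\in N_g^{st}$ put $s(x)=s$ and $t(x)=t$, and define $s'(x),t'(x)\in\{0,1\}$ by
\[
\begin{array}{lcl}
s'(x)=1&\iff&s=1,\text{ or }x_j=a_0\text{ for all }j\in[p-2-k,\,p-2],\\
t'(x)=1&\iff&t=1,\text{ or }x_j=b_0\text{ for all }j\in[n+2,\,n+2+k].
\end{array}
\]
The \emph{label} of $x\in N_g$ is $(s'(x),t'(x))$ if $x\in N_h$, and $(s(x),t(x))$ otherwise. Give the color $\chi(x^{\alpha\beta})$ to each point of $N_g\cap\Sigma$ with label $(\alpha,\beta)$. This is a new coloring, and nothing has changed outside $N_h$.

Let $K$ be a class that meets $N_h$ and is bad for the new coloring. Then $K\subset N_g$, and neither coordinate of the label is constant on $K$. All members of $K$ contain both $\lb$ and $\rb$, so $K$ is a square. Looking at a member in $N_h$, we see that its gates $p'$ and $n'$ satisfy
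\[
(p'=p\ \text{ or }\ p'\leq p-1-h)\qquad\text{and}\qquad(n'=n\ \text{ or }\ n'\geq n+1+h).
\]
In particular, on $K$ the move $R$ preserves $s$ and $s'$, and $L$ preserves $t$ and $t'$.

We claim that $K\subset N_h$. Otherwise some move, say $L$, takes a member of $K\cap N_h$ out of $N_h$. This cannot happen if $p'=p$ or $p'<p-1-h$, so $p'=p-1-h$. Then $s$ is constant on $K$. Also $s'=s$ on $K$, because every member has the letter $\lb$ at position $p-2-h\geq p-2-k$. So the first coordinate of the label is constant, a contradiction.

Therefore neither $s'$ nor $t'$ is constant on $K$. If $n'=n$, then $t'=1$ on $K$. So $n'>n+2$, $t$ is constant on $K$, and its value must be $0$. Since $R$ changes $t'$, we have $n'\leq n+2+k$. Some member of $K$ has $b_0$ at all the positions of $[n+2,n+2+k]$, and it has $\rb$ at $n'+1$. Hence $n'=n+2+k$, and this member has $b_0$ at its right gate. Let $b_j^\infty$ be its right tail. In the same way $s=0$, $p'=p-2-k$, and some member, with left tail $a_i^\infty$, has $a_0$ at its left gate. Thus
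\[
K=\bigl\{\,a_\rho^\infty\,\lb\,(a_0+\rho-i)\;C_k\;(b_0+\sigma-j)\,\rb\,b_\sigma^\infty:\rho,\sigma\in\{0,1\}\bigr\},
\]
with $w_k$ placed on $[p,n]$. The member with $(\rho,\sigma)=(j,i)$ contains $F_{k,i,j}$.

We have shown that $K_0$ is no longer bad, that at most four bad classes were created, and that none of them is contained in $\Sigma$. After finitely many repetitions there are finitely many bad classes, each with exactly three members in $\Sigma$.

\emph{Step 2: the remaining bad classes.} The members in $\Sigma$ of such a class $K_0$ can be written as $x$, $y=Rx$ and $z=Lx$. The pair $(y,z)$ has a positive and a negative position. Take a finite interval that contains both, so large that the cylinders $N_x,N_y,N_z\subset\Sigma$ of $x,y,z$ over it are disjoint and $\chi$ is constant on each one. By (i), the only equivalent pair in $N_y\times N_z$ is $(y,z)$.

Let $C\subset N_y$ be a cylinder around $y$, so small that $K\cap\Sigma\subset N_x\cup N_y\cup N_z$ for every class $K$ that meets $C$. Give $C$ the color $\chi(x)$. Now $K_0$ has only the colors $\chi(x)$ and $\chi(z)$. Any other class that meets $C$ misses $N_z$, so it has at most the colors $\chi(x)$ and $\chi(y)$. The number of bad classes has decreased, and we repeat until none is left.

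This proves that $\dim Y\leq1$. Equality holds because $Y$ is a non-degenerate continuum.
\end{proof}

\subsection{The Menger curve}
\label{secMenger}

We already have an expansive homeomorphism of a Peano curve. It remains to identify the curve.

\begin{lem}
\label{lemOpp}
No square meets $\Sigma$ in exactly two opposite members.
\end{lem}

\begin{proof}
Let the gates be $p\leq n$. Suppose that $Ly,Ry\in\Sigma$, while $y$ contains $F_{k,i,j}$ and $z=LRy$ contains $F_{k',i',j'}$. Each occurrence meets both $(-\infty,p]$ and $[n,\infty)$, since otherwise it would appear in $Ly$ or $Ry$. So it begins at $p-2$ or $p$, and it ends at $n$ or $n+2$. Forbidden words have at least eleven letters, so $n-p\geq6$. Hence $y_{n-1}=z_{n-1}$, and $z_n-y_n=\pm1$ is odd.

The letter at $n-1$ is $\rb$ if the occurrence ends at $n$, and it is $b_0$ if the occurrence ends at $n+2$. So both occurrences end at the same position. This is not $n$, because $b_0$ and $b_1$ are even. Thus both end at $n+2$, and likewise both begin at $p-2$. Then $i'=1-i$ and $j'=1-j$, and $z_n-y_n=(i'-j')-(i-j)=2(j-i)$ is even, a contradiction.
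\end{proof}

\begin{prop}
\label{propCut}
The space $Y$ has no local cut points.
\end{prop}

\begin{proof}
Let $q\in Y$. For $x\in\pi^{-1}(q)$ write $Y_m(x)=Y(x_{[-m,m]})$. The union $N$ of these sets is a neighborhood of $q$, and it is small if $m$ is large. It suffices to prove that $N\setminus\{q\}$ is connected. Each $Y_m(x)\setminus\{q\}$ is connected by Proposition \ref{propPeano}.

Suppose that $x,Rx\in\pi^{-1}(q)$. Replacing the remote past of both by the same neutral word, we get infinitely many points of $Y_m(x)\cap Y_m(Rx)$. The same holds for $L$. For the constant sequences $b_0^\Z$ and $b_1^\Z$, infinitely many common points are given by the admissible pairs $u\,5\,\rb b_0^\infty\sim u\,6\,\rb b_1^\infty$, with $u$ neutral and the gate far to the left. The sequences $a_0^\Z$ and $a_1^\Z$ are treated in the same way.

Finally, if $\pi^{-1}(q)$ lies in a square or a triple, any two of its members are joined by moves inside $\pi^{-1}(q)$. For a square this is Lemma \ref{lemOpp}. The center of a triple is in $\Sigma$, because it contains $\lb$ only once. Hence $N\setminus\{q\}$ is connected.
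\end{proof}

\begin{thm}
\label{thmMenger}
The Menger curve admits a topologically mixing expansive homeomorphism.
\end{thm}

\begin{proof}
By Propositions \ref{propExp}, \ref{propPeano} and \ref{propDimOne}, $f$ is a mixing expansive homeomorphism of the Peano curve $Y$. By \cite{KTT}, a Peano curve that admits an expansive homeomorphism is nowhere planar, that is, no non-empty open subset embeds in the plane. By Anderson's theorem \cite{And}, a nowhere planar Peano curve without local cut points is homeomorphic with the Menger curve. Proposition \ref{propCut} completes the proof.
\end{proof}

\begin{cor}
Apart from the point and the circle, the least dimension of a Peano continuum that admits an expansive flow is two. Among those that are locally simply connected at some point, it is three.
\end{cor}

\begin{proof}
The lower bounds are in Theorem \ref{thmDim}. The suspension of an expansive homeomorphism is an expansive flow \cite[Theorem 6]{BW}. The suspension of $f$ lives on a continuum that is locally the product of $Y$ and an interval, hence on a two-dimensional Peano continuum. The suspension of a hyperbolic automorphism of the two-torus lives on a closed three-manifold.
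\end{proof}

\end{document}
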